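# Reaching Completeness: Deciding Polynomial Size Bounds of Integer Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that it is decidable whether a given variable of a non-deterministic integer program is bounded by a polynomial in the start values and the number of steps. If it is, then one can compute a polynomial bound that is tight up to a constant factor. The program may have arbitrary control flow and arbitrary polynomial updates, which need not be solvable, invertible, or commuting. Guards are abstracted to non-deterministic choice, and runs may start in any configuration. The procedure rests on a completeness theorem for closed forms: whenever a variable has no polynomial size bound, this is witnessed by the iteration of a single cycle.

## 1 Introduction

Modular complexity analysis needs *size bounds*, since the values computed by one part of a program determine the runtime of the next [7]. Complete techniques for size bounds are known for restricted kinds of arithmetic. Lommen and Giesl [14] obtain size bounds from closed forms. Their technique is complete for terminating *solvable* loops with periodic rational eigenvalues, and for programs built from such loops without nesting. It was later extended to commuting loops [15] and is part of the tool KoAT [16]. Ben-Amram, Jones, and Kristiansen [4] decide polynomial growth for nested non-deterministic loops, and Ben-Amram and Hamilton [3] compute tight bounds for them. However, their language has neither subtraction nor constants.

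In this paper, we remove all restrictions on the updates and on the shape of the control-flow graph. Our main result (Thm. 16) is the following.

> Given a non-deterministic integer program with polynomial updates and one of its variables, it is decidable whether this variable is bounded by a polynomial in the start values and the number of steps. If so, an asymptotically tight polynomial bound is computable.

As in [14], one can then substitute a runtime bound for the number of steps. For example, consider a loop which chooses one of three assignments in each iteration:

$$
\begin{aligned}
t_1:\quad (x_1,x_2,x_3)&\leftarrow(x_1+x_2^2,\;\; x_2-x_2^2+1,\;\; x_3)\\
t_2:\quad (x_1,x_2,x_3)&\leftarrow(-x_2,\;\; -x_1,\;\; x_3+(x_1+x_2)^2)\\
t_3:\quad (x_1,x_2,x_3)&\leftarrow(x_1x_3,\;\; -x_1x_3,\;\; x_3)
\end{aligned}\tag{1}
$$

Here, $t_1$ is not solvable, $t_3$ is not invertible, and the assignments do not commute. Both $x_1$ and $x_2$ can grow doubly exponentially. Although $x_3$ depends on them, it has a cubic size bound, because the large terms cancel in $x_1+x_2$. In general, such cancellations may involve polynomials of high degree and show up only after many steps. So the difficulty is to certify that there is *no* polynomial bound.

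*Structure.* Sect. 2 defines size bounds and relates them to closed forms. Sect. 3 solves the problem for a single loop, and Sect. 4 shows how to pass from single loops to arbitrary products of updates. In Sect. 5 we obtain the decision procedure for programs and explain its limits. Sect. 6 concludes and discusses related work. The proofs are given in App. A.

## 2 Size Bounds and Closed Forms

Let $x=(x_1,\dots,x_d)$ be the program variables. An *update* $\eta$ maps each variable to a polynomial in $\mathbb Z[x]$. We extend it to a ring endomorphism of $\mathbb C[x]$. So $\eta(g)=g\circ F_\eta$, where $F_\eta=(\eta(x_1),\dots,\eta(x_d))$ is the map on states.

**Definition 1 (Programs and Paths).** A *program* is a finite directed graph whose nodes are called *locations* and whose edges are called *transitions*. Parallel edges are allowed, and each transition $t$ carries an update $\eta_t$. For a possibly empty path $\pi=t_1\cdots t_n$, let $\eta_\pi=\eta_{t_1}\circ\dots\circ\eta_{t_n}$. A *cycle* is any non-empty path that ends where it starts. It may repeat transitions.

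Thus, $\eta_\pi(g)(a)$ is the value of the polynomial $g$ after running $\pi$ on the state $a\in\mathbb Z^d$. As for the local size bounds of [14], we do not restrict ourselves to configurations that are reachable from an initial location.

**Definition 2 (Size Bounds).** The *worst-case size* of $g\in\mathbb Z[x]$ at a location $\ell_*$ is the following function of $X\in\mathbb N^d$ and $n\in\mathbb N$:

$$\mathrm{sz}(X,n)=\max\{\,|\eta_\pi(g)(a)| \;:\; \pi \text{ ends in } \ell_*,\ |\pi|\le n,\ a\in\mathbb Z^d,\ |a_i|\le X_i \text{ for all } i\,\}.$$

A *polynomial size bound* is a $b\in\mathbb N[X,n]$ with $\mathrm{sz}\le b$ everywhere. It is *tight* if there is a constant $C$ such that $b(X,n)\le C\cdot\mathrm{sz}(X,n)$ whenever $X_1,\dots,X_d,n\ge C$.

To bound $x_i$ after a transition $t$, one takes $g=\eta_t(x_i)$ at the start location of $t$. Size bounds remain valid when guards are added to the transitions.

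**Example 3.** In (1), the three transitions change $s=x_1+x_2$ to $s+1$, $-s$, and $0$, respectively. So $X_3+n\cdot(X_1+X_2+n)^2$ is a size bound for $x_3$. The paths $t_1^kt_2^k$ show that it is tight.

A *unit closed form* for $g$ under $\eta$ is an expression $\sum_j p_j(x,n)\cdot\zeta_j^n$, with polynomials $p_j$ and roots of unity $\zeta_j$, that equals $\eta^n(g)$ for all large $n$. The polynomials which have unit closed forms are closed under sums and products. For a single loop, every polynomial size bound is explained by such a closed form.

**Lemma 4 (Size Bounds and Unit Closed Forms).** For an update $\eta$ and $g\in\mathbb Z[x]$, the following are equivalent:

(a) $g$ has a polynomial size bound in the loop with the update $\eta$.

(b) $\eta^k(\eta^m-1)^k(g)=0$ for some $k,m\ge1$.

(c) $g$ has a unit closed form under $\eta$.

## 3 Deciding Size Bounds for Arbitrary Loops

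To decide Lemma 4 (b), we have to bound $m$ and $k$. For $m$, we adapt a classical congruence argument (see, e.g., [2]). Let $\Omega$ be the finite ring $\mathbb Z[\varepsilon]/(6,\varepsilon^2)$. The *reduction* of $\eta$ is the map $\Omega^d\to\Omega^d$ induced by $F_\eta$.

**Lemma 5 (Removing Periods).** Let the reduction of $\eta$ be idempotent. If $\eta(u)=\zeta u$ for a root of unity $\zeta$ and a non-zero $u\in\overline{\mathbb Q}[x]$, then $\zeta=1$.

So after chaining the loop suitably often, a unit closed form is a polynomial in $n$, and it remains to bound its degree. Any $d+1$ consecutive values of $g$ satisfy an algebraic equation. Hence, we study polynomial solutions of algebraic recurrences.

**Definition 6 (Regular Solutions).** Let $R\ge2$, and let $P$ be a finite tuple of polynomials from $\mathbb Q[Y_0,\dots,Y_R]$ with Jacobian matrix $P'$. The *window* of $y\in\mathbb C[n]$ is $[y]=(y(n),\dots,y(n+R))$. We call $y$ a *regular solution* of $P$ if $P([y])=0$ and the kernel of $P'([y])$ over $\mathbb C(n)$ is spanned by the windows of fewer than $R$ polynomials.

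Intuitively, all first-order perturbations of a regular solution are polynomials again.

**Theorem 7 (Degree Bound for Regular Solutions).** From $P$, one can compute a number $N(P)$ such that all regular solutions of $P$ have degree at most $N(P)$.

**Example 8.** Regularity is needed. Let $\Delta y=y(n+1)-y(n)$. For $y=n(n+1)\cdots(n+N-1)$ we have $y/\Delta y=n/N$. So after clearing denominators, $\Delta^2(y/\Delta y)=0$ is an algebraic recurrence with polynomial solutions of every degree.

A closed form of a loop holds for *all* start values. Thus, perturbing the start values yields polynomials again, and Thm. 7 applies.

**Theorem 9 (Deciding Unit Closed Forms).** Given an update $\eta$ and $g\in\mathbb Z[x]$, it is decidable whether $g$ has a unit closed form under $\eta$.

## 4 From Loops to Sets of Updates

Now we consider arbitrary products of updates. As (1) shows, their degrees can be unbounded even if $g$ behaves well. Therefore, we only regard their effect on the algebra generated by the polynomials $\eta_\pi(g)$. We cannot assume that this algebra is finitely generated. In the following, a *subalgebra* is any $\mathbb Q$-subalgebra of $\mathbb Q[x]$.

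**Definition 10 (Bounded Sets, Unipotence).** Let $A$ be a subalgebra. A set $U$ of linear maps $A\to\mathbb Q[x]$ is *bounded on $A$* if for each $f\in A$, the polynomials $u(f)$ with $u\in U$ span a finite-dimensional space. An automorphism $\gamma$ of $A$ is *unipotent* if for each $f\in A$ there is a $k$ with $(\gamma-1)^k(f)=0$. The least such $k$ is the *index* of $\gamma$ at $f$.

Finite unions of bounded sets are bounded. If $V$ is bounded on $A$ and maps $A$ into a subalgebra on which $U$ is bounded, then $UV=\{u\circ v : u\in U,\ v\in V\}$ is bounded on $A$.

For a unipotent $\gamma$ and $f\neq0$, the expression $\gamma^n(f)=\sum_k\binom nk(\gamma-1)^k(f)$ is a polynomial in $n$. Its degree is the index minus one. By also perturbing $\gamma$, we can apply Thm. 7 to infinitely many loops at once.

**Lemma 11 (Uniform Index).** Let $U$ be a set of unipotent automorphisms of a subalgebra $A$ that is bounded on $A$. Then for each $f\in A$ there is a $k$ such that $(\gamma-1)^k(f)=0$ for all $\gamma\in U$.

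This allows us to pass from automorphisms to derivations. A derivation $D$ of $A$ is *locally nilpotent* if each element of $A$ is annihilated by some power of $D$. We use the following result of Bezushchak, Petravchuk, and Zelmanov [6, Thm. 1.5] (see also Skutin [21]).

> Let $A$ be a commutative domain with fraction field $K$. Let $L$ be a Lie ring of derivations of $A$, all of which are locally nilpotent, with $\dim_K KL<\infty$. Then every finitely generated Lie subring of $L$ is nilpotent.

**Lemma 12 (Products of Invertible Maps).** Let $U$ be a set of automorphisms of a subalgebra $A$ that is bounded on $A$. If all products of elements of $U$ are unipotent, then the group generated by $U$ is bounded on $A$.

Program updates are usually not invertible. To handle them, we order products by the amount of information they retain, measured by a transcendence degree. Here we adapt a graph construction for matrix semigroups due to Hrushovski, Ouaknine, Pouly, and Worrell [12].

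**Theorem 13 (Products of Arbitrary Updates).** Let $B$ be a subalgebra, and let $V$ be a set of updates that map $B$ into itself, where $V$ is bounded on $B$. Let $S$ be the semigroup generated by $V$. Assume that for all $\sigma\in S$ and $f\in B$ there is a $k$ with $\sigma^k(\sigma-1)^k(f)=0$. Then $S$ is bounded on $B$.

## 5 Completeness of Size Analysis for Programs

We fix a program, a location $\ell_*$, and $g\in\mathbb Z[x]$. Our aim is a reduction to linear arithmetic, where growth is well understood.

A *$\mathbb Z$-rational series* is a function on words of the form $c(t_1\cdots t_n)=u^{\top}M_{t_1}\cdots M_{t_n}v$, with integer matrices $M_t$ and integer vectors $u,v$. It has *polynomial growth* if $|c(w)|$ is bounded by a polynomial in $|w|$. It is decidable whether $c=0$. The next theorem goes back to Schützenberger [19]. See [5, Ch. 9], and see [8] for the effective construction in (c).

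**Theorem 14 (Growth of Rational Series [5, 8, 19]).** Let $c\neq0$ be a $\mathbb Z$-rational series.

(a) If all eigenvalues of all products of the $M_t$ are zero or roots of unity, then $c$ has polynomial growth.

(b) It is decidable whether $c$ has polynomial growth.

(c) If $c$ has polynomial growth, then one can compute $k,C\in\mathbb N$ such that $|c(w)|\le C\cdot(|w|+1)^k$ for all $w$ and $\max_{|w|\le n}|c(w)|=\Theta(n^k)$.

For each location $\ell$, let $W_\ell\subseteq\mathbb Z[x]$ be the additive group generated by all $\eta_\rho(g)$, where $\rho$ is a path from $\ell$ to $\ell_*$. A transition $t$ from $\ell$ to $\ell'$ induces a linear map $\eta_t:W_{\ell'}\to W_\ell$. So if all $W_\ell$ are finitely generated, then their bases can serve as the variables of a linear program that computes $g$.

**Theorem 15 (Completeness of Closed Forms).** The following are equivalent:

(a) $g$ has a polynomial size bound at $\ell_*$.

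(b) For every location $\ell$, every cycle $\pi$ at $\ell$, and every path $\rho$ from $\ell$ to $\ell_*$, the polynomial $\eta_\rho(g)$ has a unit closed form under $\eta_\pi$.

(c) Every $W_\ell$ is finitely generated, and for every cycle $\pi$ at $\ell$, all eigenvalues of $\eta_\pi$ on $W_\ell$ are zero or roots of unity.

So if $g$ has no polynomial size bound, then it already has none on the paths $\pi^n\rho$ for one fixed pair $(\pi,\rho)$. By Thm. 9, such a pair can be recognized. This yields our main result.

**Theorem 16 (Deciding Polynomial Size Bounds for Programs).** Given a program, a location $\ell_*$, and $g\in\mathbb Z[x]$, it is decidable whether $g$ has a polynomial size bound at $\ell_*$. If it has one, then a tight polynomial size bound is computable.

**Example 17.** For (1) and $g=x_3$, the group $W_\ell$ lies in the span of $1$, $s$, $s^2$, and $x_3$, where $s=x_1+x_2$. Now modify $t_3$ such that it assigns $x_1x_3+x_3$ to $x_1$. Then $s$ and $x_3$ still have unit closed forms under each single transition. But the cycle $t_3t_2$ changes $x_3$ to $x_3+x_3^2$, so there is no polynomial size bound. Thus, Thm. 15 (b) cannot be restricted to simple cycles.

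One may also want to consider only the runs from an initial location $\ell_0$. The completeness results for programs in [14] require that the loops are reachable with arbitrary values. A similar condition suffices here.

**Corollary 18 (Runs from an Initial Location).** Assume that every location is reachable from $\ell_0$ by a path $\tau$ such that $\eta_\tau$ is injective on $\mathbb Q[x]$ (e.g., the identity). Then Thm. 16 also holds if Def. 2 is restricted to paths that start in $\ell_0$.

Two simple constructions show the obstacles to going further.

- *Guards.* Let $p$ be a polynomial. In the loop **while** $(p(x)=0\wedge z>0)$ **do** $(y,z)\leftarrow(2y,z-1)$, the variable $y$ has a polynomial size bound iff $p$ has no integer root. So with polynomial guards, the problem is undecidable.
- *Initialization.* Let $u_n=v^\top M^na$ be an integer linear recurrence sequence. Initialize $(x,y)\leftarrow(a,1)$ and then iterate $(x,y)\leftarrow(Mx,\;2\,(v^\top x)\,y)$, similar to a construction in [18]. If some $u_n$ is zero, then $y$ is eventually zero. Otherwise, $|y|\ge2^n$ after $n$ iterations. So without its assumption, Cor. 18 would decide the Skolem Problem, whose decidability is a long-standing open question [17].

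## 6 Conclusion and Related Work

*Conclusion.* We obtained the following results for non-deterministic programs with arbitrary polynomial updates:

(a) A variable has a polynomial size bound iff all cycles yield unit closed forms for it, in the sense of Thm. 15. In this case, it is computed by a linear program over suitable new variables.

(b) The existence of a polynomial size bound is decidable for each variable separately (Thm. 16).

(c) Whenever a polynomial size bound exists, a tight one exists and is computable (Thm. 16).

The procedure interleaves two searches, and we give no bound on its complexity. It has not been implemented, and it does not decide the existence of exponential size bounds.

*Related Work.* The closest results are those of [14, 15] and [3, 4]. The former also compute runtime bounds, which we do not. The latter allow loops whose number of iterations depends on program variables, but their arithmetic excludes cancellation. Amrollahi et al. [1] synthesize polynomials with closed forms for single unsolvable loops from templates. The linear case of Thm. 16 follows from Thm. 14.

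In algebraic geometry, polynomial maps whose iterates have bounded degree are called locally finite [10, 11]. In dimension two, closedness results related to Lemma 11 appear in [10], and [9] gives an algorithm to recognize polynomial flows. The finiteness argument in the proof of Thm. 7 is a variant of Sard's theorem for asymptotic critical values (cf. [13]). The proof of Thm. 15 uses factorization forests [20], which are also used in [3, 8].

## A Proofs

We repeatedly compare the coefficients of a polynomial with its values. Let $h=\sum_\alpha c_\alpha x^\alpha$ have degree at most $e\ge1$, and let $X_i\ge e$ for all $i$. Then

$$|c_\alpha|\cdot X^\alpha\;\le\;C_{d,e}\cdot\max\{|h(a)| : a\in\mathbb Z^d,\ |a_i|\le X_i\},\tag{2}$$

where $C_{d,e}$ only depends on $d$ and $e$. To see this, let $m_i=\lfloor X_i/e\rfloor\ge X_i/(2e)$ and interpolate $h(m_1x_1,\dots,m_dx_d)$ on the grid $\{0,\dots,e\}^d$.

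### A.1 Proof of Lemma 4

(a) ⇒ (b). Let $b$ be a polynomial size bound. Applying (2) for fixed $n$ and growing $X$ shows $\deg\eta^n(g)\le\deg b$. Applying it for fixed $X$ then shows that the coefficients of $\eta^n(g)$ grow polynomially in $n$.

So the $\eta^n(g)$ generate a lattice of finite rank. On this lattice, $\eta$ acts as an integer matrix whose powers grow polynomially. Its eigenvalues are algebraic integers all of whose conjugates lie in the closed unit disk. By Kronecker's theorem, they are zero or roots of unity, which gives (b).

(b) ⇒ (c) follows by solving the linear recurrence, and (c) ⇒ (a) follows by taking absolute values. ∎

### A.2 Proof of Lemma 5

Let $p\in\{2,3\}$ and $F=F_\eta$. Then $F$ is idempotent on $(\mathbb F_p[\varepsilon]/(\varepsilon^2))^d$. So $a=F(0)\in\mathbb F_p^d$ is a fixed point, and the Jacobian matrix $J$ of $F$ at $a$ satisfies $J^2=J$ over $\mathbb F_p$.

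Choose a valuation ring of $\overline{\mathbb Q}$ above $p$. Scale $u$ such that it has a non-zero reduction $\bar u\in\overline{\mathbb F}_p[x]$. Let $h$ be the non-zero homogeneous component of least degree of $\bar u(a+x)$. Comparing the terms of this degree in $\bar u(F(a+x))=\bar\zeta\cdot\bar u(a+x)$ gives $h(Jx)=\bar\zeta\cdot h(x)$.

As $J^2=J$, we get $\bar\zeta^2=\bar\zeta$, and hence $\bar\zeta=1$. So the order of $\zeta$ is a power of $p$. This holds for both primes, and thus $\zeta=1$. ∎

### A.3 Proof of Theorem 7

For $f\in\mathbb C(n)$, let $\theta f=n\cdot(f(n+1)-f(n))$. For $0\le j\le R$ there is an $L_j\in\mathbb Z[T,Y_0,\dots,Y_R]$, linear in $Y$, such that $\theta^jf=L_j(n,[f])$ for all $f$. Define

$$q_j=L_j/Y_0,\qquad w_1=q_1,\qquad w_j=q_j-q_1^{\,j}\quad(2\le j\le R).$$

We write $\mathrm d$ for the differential with respect to $Y$, where $T$ is fixed. Let $Z\subseteq\mathbb C^{2R}$ consist of all points

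$$(1/T,\;w_1(T,Y),\dots,w_R(T,Y),\;c_2,\dots,c_R)$$

such that $T\ne0$, $Y_0\neq0$, $P(Y)=0$, and

$$\mathrm dw_1=\textstyle\sum_{j=2}^Rc_j\,\mathrm dw_j\quad\text{on }\ker P'(Y).\tag{3}$$

By quantifier elimination for algebraically closed fields, $Z$ has a computable quantifier-free description over $\mathbb Q$. The same holds for its Zariski closure $\overline Z$ and for

$$\mathcal N=\{\nu\in\mathbb C : (0,\nu,0,\dots,0,c)\in\overline Z\text{ for some }c\in\mathbb C^{R-1}\}.$$

We show that $\mathcal N$ is finite and contains the degree of every non-zero regular solution. Then we can take $N(P)=\max(\{0\}\cup(\mathcal N\cap\mathbb N))$.

*Step 1: $\mathcal N$ is finite.* Otherwise, $\mathcal N$ is cofinite and contains a transcendental number $\nu$. The corresponding point of $\overline Z$ lies on an irreducible curve whose generic point is in $Z$. A local parametrization of this curve is a tuple of power series in $\mathbb C[[s]]$. It satisfies the description of $Z$ and has the constant term $(0,\nu,0,\dots,0,c)$. Its first entry is non-zero, so after changing the parameter, this entry is $s^e$ for some $e\geq1$.

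The field of Puiseux series over $\mathbb C$ is algebraically closed. So it contains a tuple $Y$ which, together with $T=s^{-e}$, witnesses the conditions in the definition of $Z$.

Choose a derivation $\partial$ of $\mathbb C$ with $\partial\nu=1$, and apply it to Puiseux series coefficientwise. Then $\partial T=0$. As $P$ and the $w_j$ have rational coefficients, we have $\partial Y\in\ker P'(Y)$ and $\partial w_j=\mathrm dw_j(\partial Y)$. So (3) implies

$$\partial w_1=\textstyle\sum_{j\ge2}c_j\,\partial w_j.$$

All $w_j$ and $c_j$ are power series. The left side has the constant term $1$, whereas the right side has the constant term $0$. This is a contradiction.

*Step 2: an annihilating operator.* Let $y\neq0$ be a regular solution of degree $N$. Let $E$ be the $\mathbb C$-span of $y$ and of the fewer than $R$ polynomials from Def. 6. Then $E$ has a basis $z_1,\dots,z_e$ with $e\le R$ and pairwise different degrees $k_1,\dots,k_e$. One of these degrees is $N$.

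Consider operators $\Lambda=\sum_ja_j\theta^j$ whose coefficients $a_j\in\mathbb C(n)$ have finite limits for $n\to\infty$. Let $I_\Lambda(\xi)=\sum_ja_j(\infty)\,\xi^j$. We need two facts.

- If $f=cn^k+O(n^{k-1})$ is a rational function, then $\theta f=kcn^k+O(n^{k-1})$. Hence, $\Lambda f=I_\Lambda(k)\,cn^k+O(n^{k-1})$.
- We have $\theta(af)=a(n+1)\,\theta f+(\theta a)f$, and $\theta a\to0$ if $a$ has a finite limit. So these operators are closed under composition, and $I_{\Lambda\Lambda'}=I_\Lambda I_{\Lambda'}$.

Start with $\Lambda=1$. Suppose that $\Lambda$ annihilates $z_1,\dots,z_{i-1}$ and that $I_\Lambda=\prod_{j<i}(\xi-k_j)$. Then $u=\Lambda z_i$ is non-zero of degree $k_i$, so $\theta u/u\to k_i$. Replace $\Lambda$ by $(\theta-\theta u/u)\circ\Lambda$. In the end, we obtain an operator $\Lambda=\sum_{j=0}^Ra_j\theta^j$ that annihilates $E$, and $N$ is a simple root of $I_\Lambda$.

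*Step 3: $N\in\mathcal N$.* Evaluate all functions at $(T,Y)=(n,[y])$. Then $q_j=\theta^jy/y\to N^j$. Thus, $w_1\to N$ and $w_j\to0$ for $j\ge2$. For all $z\in E$, we have

$$\textstyle\sum_ja_j\,\mathrm dq_j([z])=\Lambda z/y-z\,\Lambda y/y^2=0.$$

Moreover, $\mathrm dq_0=0$, and $\mathrm dq_j=\mathrm dw_j+j\,q_1^{\,j-1}\mathrm dw_1$ for $j\ge2$. Hence,

$$\Big(\sum_{j\ge1}j\,a_j\,q_1^{\,j-1}\Big)\,\mathrm dw_1+\sum_{j\ge2}a_j\,\mathrm dw_j=0\quad\text{on }\ker P'([y]).$$

The factor in parentheses converges to $I_\Lambda'(N)\neq0$. Dividing by it yields (3) with rational functions $c_j$ that have finite limits.

For all but finitely many integers $n$, specializing $n$ preserves the ranks of $P'([y])$ and of the spanning windows. So we obtain a sequence of points of $Z$ that converges to a point $(0,N,0,\dots,0,c)$. Thus, $N\in\mathcal N$. ∎

To apply Thm. 7, we use the following criterion, where $\varepsilon^2=0$.

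**Criterion (†).** Let $P$ generate the ideal of an irreducible variety $\mathcal Y\subseteq\mathbb C^{R+1}$ of dimension $r<R$. Let $y\in\mathbb C[n]$, and let $E\subseteq\mathbb C[n]$ be a non-empty set with $P([y]+\varepsilon[z])=0$ for all $z\in E$. Assume that at $n=0$, the window of $y$ is a smooth point of $\mathcal Y$, and the windows of $E$ span the tangent space there. Then $y$ is a regular solution.

Indeed, ranks over $\mathbb C(n)$ are at least as large as ranks at $n=0$. So $\ker P'([y])$ has dimension at most $r$, and it contains $r$ independent windows.

### A.4 Proof of Theorem 9

As $\Omega^d$ is finite, we can compute an $m\ge1$ such that $\sigma=\eta^m$ has an idempotent reduction. The kernels of $\sigma^0,\sigma^1,\dots$ on $\mathbb Q[x]$ form an ascending chain of prime ideals, which is constant after its first repetition. Since $\mathbb Q[x]$ has dimension $d$, the chain is constant from $\sigma^d$ on.

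Let $f=\sigma^d(g)$. By Lemmas 4 and 5, $g$ has a unit closed form iff $\sigma^k(\sigma-1)^k(g)=0$ for some $k$. By the observation on kernels, this holds iff $(\sigma-1)^k(f)=0$ for some $k$. We may assume $f\neq0$.

Let $R=d+1$, and let $\mathcal Y$ be the closure of the image of

$$\Psi=(f,\sigma(f),\dots,\sigma^R(f)):\mathbb C^d\to\mathbb C^{R+1}.$$

Compute rational generators $P$ of its ideal. We claim that if any $k$ works, then $k=N(P)+1$ does. This can be tested.

So suppose that some $k$ works. Then $\sigma^n(f)$ is a polynomial in $x$ and $n$, for all $n\ge0$. By generic smoothness, we can choose $a\in\mathbb C^d$ such that

- $\Psi(a)$ is a smooth point of $\mathcal Y$,
- the differential of $\Psi$ at $a$ maps onto the tangent space, and
- the leading coefficient of $\sigma^n(f)$ with respect to $n$ does not vanish at $a$.

For $v\in\mathbb C^d$, write $\sigma^n(f)(a+\varepsilon v)=y(n)+\varepsilon z_v(n)$. Apply $\sigma^n$ to the identity $P(\Psi)=0$ and evaluate at $a+\varepsilon v$. This gives $P([y]+\varepsilon[z_v])=0$. By (†), $y$ is regular. So $\sigma^n(f)$ has degree at most $N(P)$ in $n$, which proves the claim. ∎

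### A.5 Proof of Lemma 11

*Step 1: a parameter space.* Subfields of $\mathbb Q(x)$ are finitely generated. So there are $f_1,\dots,f_m\in A$ that generate the fraction field of $A$. Each $\gamma\in U$ is determined by $(\gamma(f_1),\dots,\gamma(f_m))$. By boundedness, this identifies $U$ with a set of rational points in a finite-dimensional space. Let $\mathcal A$ be its Zariski closure over $\mathbb C$.

Suppose that the index at $f$ is unbounded on $U$. Replace $U$ by a subset with unbounded index whose closure $\mathcal A$ is minimal. Then $\mathcal A$ is irreducible, and the index is bounded on the points of $U$ in any proper closed subset of $\mathcal A$. For a contradiction, it suffices to bound it on the points of $U$ in some non-empty open subset.

*Step 2: perturbations.* Let $h\in A$, and write $h=p/q$ with $p,q\in\mathbb Q[f_1,\dots,f_m]$. Then $\gamma(p)$ and $\gamma(q)$ are polynomial functions of the point $\gamma$. Thus, $\alpha(p),\alpha(q)\in\mathbb C[x]$ are defined for all $\alpha\in\mathcal A$. Let $H\subseteq A$ be a finite-dimensional space containing all $\gamma(h)$ with $\gamma\in U$. Consider the linear system

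$$\alpha(q)\cdot u=\alpha(p)\qquad\text{for }u\in H\otimes\mathbb C.$$

It has full column rank on the open set $\{\alpha : \alpha(q)\neq0\}$, which contains $U$. On this set, solvability is a closed condition. It holds on $U$, and hence on the whole set. By Cramer's rule, the solution $\alpha(h)$ is a regular function of $\alpha$ there. By the density of $U$, these functions are additive and multiplicative in $h$.

Let $A_{\mathbb C}=A\otimes\mathbb C$. Differentiating along a tangent vector $\xi$ of $\mathcal A$ at $\gamma\in U$ yields a ring homomorphism $\gamma_\xi=\gamma+\varepsilon\delta:A\to A_{\mathbb C}[\varepsilon]$. We extend it to a $\mathbb C[\varepsilon]$-algebra endomorphism of $A_{\mathbb C}[\varepsilon]$.

The map $\gamma_\xi$ acts as $\gamma$ both on $\varepsilon A_{\mathbb C}$ and modulo $\varepsilon$. Since $\gamma$ is unipotent on all of $A$, some power of $\gamma_\xi-1$ annihilates $f$. So $\gamma_\xi^n(f)$ is a polynomial in $n$.

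*Step 3: regularity.* Let $R=\dim\mathcal A+d+1$. By Step 2 and boundedness,

$$\Psi(\gamma,a)=\big(f(a),\ \gamma(f)(a),\ \dots,\ \gamma^R(f)(a)\big)$$

extends to a morphism on $\mathcal A^\circ\times\mathbb C^d$, for an open set $\mathcal A^\circ\supseteq U$. The closure $\mathcal Y$ of its image is irreducible, and its dimension is less than $R$. The rational points $\Psi(U\times\mathbb Q^d)$ are dense in $\mathcal Y$, so its ideal has rational generators $P$.

On a non-empty open subset $O$ of $\mathcal A^\circ\times\mathbb C^d$, the value of $\Psi$ is a smooth point of $\mathcal Y$, and the differential of $\Psi$ maps onto the tangent space. The projection of $O$ to $\mathcal A$ is open. Let $\gamma\in U$ lie in this projection. Choose $a$ with $(\gamma,a)\in O$ such that the leading coefficient of $\gamma^n(f)$ with respect to $n$ does not vanish at $a$. For each tangent vector $(\xi,v)$ at $(\gamma,a)$, write

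$$\gamma_\xi^n(f)(a+\varepsilon v)=y(n)+\varepsilon z_{\xi,v}(n).$$

As $P\circ\Psi=0$, we have $P(f,\gamma_\xi(f),\dots,\gamma_\xi^R(f))=0$. Applying $\gamma_\xi^n$ and evaluating at $a+\varepsilon v$ gives $P([y]+\varepsilon[z_{\xi,v}])=0$. By (†) and Thm. 7, the index of $\gamma$ at $f$ is at most $N(P)+1$. This is the desired contradiction. ∎

### A.6 Proof of Lemma 12

Let $\Gamma$ be the group generated by $U$. For $u\in U$, the logarithm $\log u=\sum_{k\ge1}(-1)^{k-1}(u-1)^k/k$ is a locally nilpotent derivation of $A$. For $c\in\mathbb Z[T]$, let $u^{c}=\exp(c\log u)$. This is a $\mathbb Q[T]$-algebra automorphism of $A[T]$.

A *family* $\gamma(T)$ is a finite product of such automorphisms. Its values at the integers form a subset of $\Gamma$ that is bounded on $A$. A polynomial in $T$ with infinitely many roots is zero, so Lemma 11 implies:

(∗) If $\gamma(j)$ is unipotent for all integers $j\ge1$, then for each $f\in A$ there is a $k$ with $(\gamma(T)-1)^k(f)=0$ in $A[T]$.

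*All elements of $\Gamma$ are unipotent.* Write $\gamma\in\Gamma$ as a word over $U$ and $U^{-1}$, and replace each $u^{-1}$ by $u^{T-1}$. The resulting family has $\gamma(0)=\gamma$. For $j\ge1$, $\gamma(j)$ is a possibly empty product of elements of $U$. So (∗) applies, and we can set $T=0$. Consequently, the conclusion of (∗) holds for every family.

*The Lie algebra.* Let $\mathfrak g$ be the Lie algebra over $\mathbb Q$ generated by all $\log u$ with $u\in U$. By Lemma 11, these logarithms form a set that is bounded on $A$. A derivation is determined by its values on finitely many generators of the fraction field $K$ of $A$. So the logarithms span a finite-dimensional space, and $\mathfrak g$ is finitely generated.

Call a derivation $D$ *tangent* if $\gamma(T)\equiv1+T^eD\pmod{T^{e+1}}$ for some family $\gamma$ and some $e\ge1$. Each $\log u$ is tangent, via $u^T$. If $D$ and $D'$ are tangent via $(\gamma,e)$ and $(\gamma',e')$, then so are

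- $-D$, via $\gamma^{-1}$ with exponent $e$,
- $D+D'$, via $\gamma(T^{e'})\,\gamma'(T^e)$ with exponent $ee'$, and
- $[D,D']$, via $\gamma\gamma'\gamma^{-1}\gamma'^{-1}$ with exponent $e+e'$.

So every element of $\mathfrak g$ has a positive integer multiple that is tangent. Tangent derivations are locally nilpotent by (∗), since $D^k(f)$ is the coefficient of $T^{ek}$ in $(\gamma(T)-1)^k(f)$. Moreover, $\dim_KK\mathfrak g\le d$. By the theorem from [6] quoted in Sect. 4, $\mathfrak g$ is nilpotent. Being finitely generated, it has a finite basis $D_1,\dots,D_m$.

*Boundedness.* Let $f\in A$. By the Poincaré–Birkhoff–Witt theorem, the span of all $D_1^{j_1}\cdots D_m^{j_m}(f)$ is invariant under $\mathfrak g$. It is finite-dimensional, because each $D_i$ is locally nilpotent. It is also invariant under all $u^{\pm1}=\exp(\pm\log u)$, so it contains the orbit of $f$ under $\Gamma$. ∎

### A.7 Proof of Theorem 13

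*Step 1: ranks.* The *rank* of $\sigma\in S$ is the transcendence degree of $\sigma(B)$. The rank of a product is at most the rank of each factor.

The gradients $\nabla f$ with $f\in B$ generate a submodule of $\mathbb Q[x]^d$. Choose $f_1,\dots,f_m\in B$ whose gradients generate it. By the chain rule, each $\nabla\sigma(f)$ with $f\in B$ is a $\mathbb Q[x]$-linear combination of the $\nabla\sigma(f_i)$. So by the Jacobian criterion, the rank of $\sigma$ is the rank of the Jacobian matrix of $(\sigma(f_1),\dots,\sigma(f_m))$.

We show by downward induction on $r\le d$ that the elements of rank at least $r$ are bounded on $B$. So assume that the set $S_{>r}$ of elements of larger rank is bounded. (It is empty for $r=d$.)

A *block* is an element of $V\cup S_{>r}V$ of rank $r$. The set of blocks is bounded. Given a product of rank $r$, repeatedly cut off its shortest non-empty prefix of rank $r$. This represents it as $b_1\cdots b_nc$, with blocks $b_i$ and $c\in S_{>r}\cup\{1\}$.

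We turn the blocks into a graph, where $a\to b$ iff $ab$ has rank $r$. Then $b_1\to\dots\to b_n$ is a walk. So it suffices to show that the products along walks are bounded.

*Step 2: the graph of blocks.* All $b(f_i)$ for blocks $b$ lie in a finite-dimensional space $H\subseteq B$. The restrictions $a|_H$ of the blocks $a$ also lie in a finite-dimensional space. Let $\mu(a)\in\mathbb Q^M$ be the vector of all monomials of degree $r$ in the coordinates of $a|_H$.

For fixed $b$, the coefficients of the $r\times r$ minors of the Jacobian matrix of $(ab(f_i))_i$ are linear in $\mu(a)$. So there is a subspace $K_b\subseteq\mathbb Q^M$ such that

$$a\to b\iff\mu(a)\notin K_b.$$

A *component* is a strongly connected component that contains an edge. The graph has three properties.

(i) *There are at most $M$ components.* Order any finitely many components such that no edge leads from a later to an earlier one. Choose an edge $a_i\to a_i'$ in the $i$-th component. Then $K_{a_i'}$ contains $\mu(a_j)$ for all $j>i$, but it does not contain $\mu(a_i)$. So the $\mu(a_i)$ are linearly independent.

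(ii) *Every component $\mathcal C$ has finite diameter.* Choose finite sets $\mathcal C_0,\mathcal C_1\subseteq\mathcal C$ such that $\mu(\mathcal C_0)$ and $\mu(\mathcal C)$ have the same span, and $\bigcap_{b\in\mathcal C_1}K_b=\bigcap_{b\in\mathcal C}K_b$. Then every node of $\mathcal C$ has a predecessor in $\mathcal C_0$ and a successor in $\mathcal C_1$. These finitely many nodes are connected by walks of bounded length.

(iii) *Every walk splits into at most $M+1$ pieces, each consisting of one block followed by a possibly empty walk inside a component.* For a walk $b_1\to\dots\to b_n$, let $G_i$ be the span of all $\mu(a)$ where $a$ is reachable from $b_i$, including $a=b_i$. Then $G_1\supseteq\dots\supseteq G_n$, so there are at most $M+1$ maximal intervals on which $G_i$ is constant. Let $G_i=G_j$ for $i<j$. Then $\mu(b_i)\in G_j\setminus K_{b_{i+1}}$. So some $a$ that is reachable from $b_j$ satisfies $a\to b_{i+1}$. Hence, $b_{i+1},\dots,b_j$ lie in one component.

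By (i) and (iii), it suffices to consider the walks inside one fixed component $\mathcal C$.

*Step 3: reduction to automorphisms.* For a block $b$, let $A_b=b(B)$. A homomorphism between subalgebras is injective iff its image has the same transcendence degree as its domain. So an edge $a\to b$ induces an injection $a:A_b\to A_a$. Accordingly, a walk from $a$ to $b$ induces an injection $A_b\to A_a$.

A closed walk at $b$ induces an injective endomorphism of $A_b$, which is the restriction of some $\sigma\in S$. By injectivity, $\sigma^k(\sigma-1)^k(f)=0$ implies $(\sigma-1)^k(f)=0$ for $f\in A_b$. So this endomorphism is a unipotent automorphism. Every edge of $\mathcal C$ starts a closed walk, so it induces an isomorphism.

Fix $o\in\mathcal C$ and let $A=A_o$. By (ii), there is an $l$ such that for every $b\in\mathcal C$, walks of length at most $l$ induce isomorphisms $\iota_b:A\to A_b$ and $\kappa_b:A_b\to A$. Let $h_b=\kappa_b\iota_b$. Then $\iota_bh_b^{-1}\kappa_b$ is the identity on $A_b$.

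Let $U$ be the set of automorphisms of $A$ that are induced by closed walks at $o$ of length at most $2l+1$. It is bounded on $A$, and all products of its elements are unipotent. By Lemma 12, the group $\Gamma$ generated by $U$ is bounded on $A$. For a walk $b_1\to\dots\to b_n$ in $\mathcal C$, the following holds on $B$:

$$b_1\cdots b_n=\iota_{b_1}\cdot\underbrace{h_{b_1}^{-1}(\kappa_{b_1}b_1\iota_{b_2})\,h_{b_2}^{-1}\cdots(\kappa_{b_{n-1}}b_{n-1}\iota_{b_n})\,h_{b_n}^{-1}}_{\in\,\Gamma}\cdot\,\kappa_{b_n}b_n.$$

The two outer factors are restrictions of products of at most $l+1$ blocks. So all three factors range over bounded sets, which completes the induction. ∎

### A.8 Proof of Theorem 15

(a) ⇒ (b). Apply the size bound to the paths $\pi^n\rho$ and use Lemma 4.

(b) ⇒ (c). Let $B_\ell$ be the subalgebra generated by $W_\ell$. For a path $\pi$ from $\ell$ to $\ell'$, we have $\eta_\pi(B_{\ell'})\subseteq B_\ell$. By (b), all elements of $B_\ell$ have unit closed forms under every cycle at $\ell$.

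Call a set of paths *bounded* if for each $\ell$, the updates of its paths ending in $\ell$ are bounded on $B_\ell$. This property is preserved by finite unions and by the concatenation of two sets.

The *color* of a non-empty path $\pi$ consists of its start location, the reduction of $\eta_\pi$, and its end location. Words that are not paths get the color $0$. This defines a homomorphism from non-empty words over the transitions to a finite semigroup.

Let $\Pi_0$ be the set of transitions. Let $\Pi_{j+1}$ consist of

- the paths in $\Pi_j$,
- all paths that are concatenations of two paths from $\Pi_j$, and
- all concatenations of arbitrarily many paths from $\Pi_j$ that have the same idempotent color.

Simon's factorization forest theorem [20] states that for any homomorphism to a finite semigroup, a fixed number of rounds of these operations produces all non-empty words. Factors of paths are paths, so some $\Pi_j$ contains all non-empty paths.

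We show by induction that every $\Pi_j$ is bounded. The set $\Pi_0$ is finite. In the induction step, only the third operation needs an argument. Paths with a given idempotent color are cycles at a common location $\ell$. Let $V$ be the set of updates of the paths in $\Pi_j$ with this color. Then $V$ is bounded on $B_\ell$.

Every product $\sigma$ of elements of $V$ belongs to a cycle of the same color, so its reduction is idempotent. By Lemmas 4 and 5, for each $f\in B_\ell$ we have $\sigma^k(\sigma-1)^k(f)=0$ for some $k$. By Thm. 13, the products are bounded on $B_\ell$. As there are only finitely many colors, $\Pi_{j+1}$ is bounded.

So the set of all paths is bounded. In particular, the degrees of the $\eta_\rho(g)$ for paths $\rho$ to $\ell_*$ are bounded, and each $W_\ell$ is finitely generated. The claim on the eigenvalues follows from (b) and Lemma 4.

(c) ⇒ (a). Let $W=\bigoplus_\ell W_\ell$. For a transition $t$ from $\ell$ to $\ell'$, let $M_t$ act as $\eta_t:W_{\ell'}\to W_\ell$, and as zero on the other summands. With respect to bases of the $W_\ell$, this is an integer matrix.

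For a monomial $x^\alpha$, let $c_\alpha(w)$ be the coefficient of $x^\alpha$ in $\eta_w(g)$ if $w$ is a path to $\ell_*$, and let $c_\alpha(w)=0$ otherwise. Then $c_\alpha$ is a $\mathbb Z$-rational series with the matrices $M_t$. Only finitely many $c_\alpha$ are non-zero.

The product of the $M_t$ along a non-empty word is nilpotent unless the word is a cycle. For cycles, its eigenvalues are zero or roots of unity by (c). So all $c_\alpha$ have polynomial growth by Thm. 14 (a), which implies (a). ∎

### A.9 Proof of Theorem 16

We interleave two procedures.

1. Enumerate all pairs $(\pi,\rho)$ as in Thm. 15 (b), and check each of them by Thm. 9. If a check fails, then there is no polynomial size bound.
2. Start with the group $\mathbb Zg$ at $\ell_*$ and with the trivial group at all other locations. For each transition $t$ from $\ell$ to $\ell'$, add the image under $\eta_t$ of the group at $\ell'$ to the group at $\ell$. Repeat this until nothing changes.

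Procedure 2 terminates iff all $W_\ell$ are finitely generated, and then it computes them. If Procedure 1 never finds a failing pair, then Procedure 2 terminates by Thm. 15. So at least one of the two procedures terminates.

If Procedure 2 terminates, then we compute the finitely many non-zero series $c_\alpha$ from App. A.8. We check them for polynomial growth by Thm. 14 (b). If one of them fails, then there is no polynomial size bound by (2). Otherwise, Thm. 14 (c) yields numbers $k_\alpha$ and $C_\alpha$, and

$$b(X,n)=\sum_\alpha C_\alpha\cdot(n+1)^{k_\alpha}\cdot X^\alpha$$

is a size bound.

It remains to show that $b$ is tight. There is a constant $\delta>0$ such that for each of these $\alpha$ and all large $n$, some path $\pi$ to $\ell_*$ with $|\pi|\le n$ satisfies $|c_\alpha(\pi)|\ge\delta\,n^{k_\alpha}$. Apply (2) to $\eta_\pi(g)$, whose degree is bounded independently of $\pi$. This shows that each summand of $b$ is at most a constant multiple of $\mathrm{sz}(X,n)$ when $n$ and all $X_i$ are large. Hence, the same holds for $b$. ∎

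### A.10 Proof of Corollary 18

Suppose that there is a polynomial size bound for the paths from $\ell_0$. Let $\ell$, $\pi$, and $\rho$ be as in Thm. 15 (b), and let $h=\eta_\rho(g)$. Choose a path $\tau$ from $\ell_0$ to $\ell$ such that $\eta_\tau$ is injective.

By (2), the polynomials $\eta_\tau(\eta_\pi^n(h))$ have bounded degree and polynomially growing coefficients. By injectivity, the $\eta_\pi^n(h)$ span a finite-dimensional space, which $\eta_\tau$ maps isomorphically onto its image. So they also have bounded degree and polynomially growing coefficients. By Lemma 4, Thm. 15 (b) holds.

Thus, a polynomial size bound exists for the paths from $\ell_0$ iff one exists for all paths, which is decidable by Thm. 16. A tight bound is obtained as in App. A.9, where the series $c_\alpha$ now only read their coefficients from the summand $W_{\ell_0}$. ∎
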